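\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
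\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Disparity in Selmer ranks over global fields]{Disparity in Selmer ranks of abelian varieties over an arbitrary global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a principally polarised abelian variety over any global field, we find the proportion of quadratic twists whose $2$-Selmer rank is even. This extends a theorem of Morgan for number fields. In characteristic $2$ the answer is governed by a pairing of Kodaira--Spencer type on the geometric $2$-torsion. For generic abelian varieties in that characteristic we go beyond parity and determine the whole distribution of $2$-Selmer ranks. It is a discrete Gaussian, whose even and odd values are weighted by the disparity.
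\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the quadratic twists of a principally polarised abelian variety $A$ over a global field $K$ of any characteristic.

Let $\cC(K)$ be the group of continuous characters $G_K\to\{\pm1\}$. For $\chi\in\cC(K)$ put $s(\chi)=\dim_{\F_2}\Sel^2(A^\chi/K)$, the Selmer group being defined by flat cohomology, and let $N(\chi)$ be the norm of the conductor of $\chi$. We count characters using the finite sets
\begin{align*}
\cC(K,X)&=\{\chi~:~\chi\text{ is unramified at every prime of norm at least }X\},\\
\cD(K,H)&=\{\chi~:~N(\chi)\le H\}.
\end{align*}
In characteristic $2$ there are infinitely many characters ramified at just one given place. In that case we add to the definition of $\cC(K,X)$ the requirement that all conductor exponents be at most $2$, the least value possible for a ramified character.

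The parity statistics depend on a function $\epsilon$ on a group $\cG$, which we compare with characters $\epsilon_a$ of $\cG$ attached to the elements $a\in K^\times$. Let $\bar K$ be an algebraic closure and $V=A(\bar K)[2]$. If $\operatorname{char}K\ne2$, take
\[\cG=G_K,\qquad \epsilon(\sigma)=(-1)^{\dim V^\sigma},\qquad \epsilon_a(\sigma)=\sigma(\sqrt a)/\sqrt a.\]
If $\operatorname{char}K=2$, put $\Omega=\Omega^1_K\otimes_K\bar K$. The obstruction to deforming points of order $2$ gives a pairing $\kappa:V\times V\to\Omega$ (Definition \ref{def:kappa}). For $u\in\Hom(\Omega,\F_2)$ and $\sigma\in G_K$, let $r(u,\sigma)$ be the rank of the bilinear form $u\circ\kappa$ on $V^\sigma$, and take
\[\cG=\Hom(\Omega,\F_2)\rtimes G_K,\qquad \epsilon(u,\sigma)=(-1)^{r(u,\sigma)},\qquad \epsilon_a(u,\sigma)=(-1)^{u(da/a)}.\]
In either case, call $\Delta\in K^\times$ a \emph{discriminant} of $A$ if $\epsilon=\epsilon_\Delta$. It is unique up to squares. If $\operatorname{char}K\neq2$, or if $A$ is ordinary, a discriminant exists exactly when $\epsilon$ is a homomorphism (Proposition \ref{prop:ordinary}).

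\begin{theorem}\label{thm:main}
Let $A$ be a principally polarised abelian variety over a global field $K$. There is $c>0$ with the following properties.
\begin{itemize}
\item[(i)] If $A$ has a discriminant then, for all large $X$ and $H$,
\begin{align*}
\frac{|\{\chi\in\cC(K,X):s(\chi)\text{ is even}\}|}{|\cC(K,X)|}&=\frac{1+(-1)^{s(\one)}\delta'}{2},\\
\frac{|\{\chi\in\cD(K,H):s(\chi)\text{ is even}\}|}{|\cD(K,H)|}&=\frac{1+(-1)^{s(\one)}\delta}{2}+O\big((\log H)^{-c}\big).
\end{align*}
Here $\delta'$ is a finite product, and $\delta$ an absolutely convergent product, of the local terms in Definition \ref{def:delta}.
\item[(ii)] If $A$ has no discriminant then the first proportion tends to $1/2$ and the second is $1/2+O((\log H)^{-c})$. When $\operatorname{char}K\ne2$, the first equals $1/2$ for all large $X$.
\end{itemize}
\end{theorem}

For number fields and the sets $\cC(K,X)$ this is the main theorem of Morgan \cite[Theorem 1.1]{Mor}, which followed work of Klagsbrun--Mazur--Rubin \cite{KMR} and Yu \cite{Yu}. Passing to odd characteristic, or to the ordering by conductor, requires only standard arguments. The substance of Theorem \ref{thm:main} is in characteristic $2$, where $A[2]$ is not \'etale and every ramified twist is wildly ramified. The closest earlier results there are local parity formulas for elliptic curves, due to Kramer \cite{Kr77}, \v{C}esnavi\v{c}ius--Imai \cite{CI} and Shukla \cite{Shu}. We allow any dimension, any $2$-rank and any reduction. Elliptic curves fall under (i), whereas generic abelian varieties of dimension at least $2$ fall under (ii); see Examples \ref{ex:elliptic} and \ref{ex:generic}.

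One would like to know the distribution of $s(\chi)$ itself. Over number fields Smith \cite{Smi} finds it under hypotheses on the torsion of $A$ (see also \cite{BFM,BM}), and Park \cite{Par} treats elliptic curves over $\F_q(t)$ with $q$ prime to $6$. They obtain fixed distributions such as that of Poonen--Rains \cite{PR}. Our second theorem shows that characteristic $2$ is different. Let $m_1$ and $m_2$ be the averages of $r$ and $r^2$ over $\cG$, which are positive if $\kappa\ne0$. Set $\delta=0$ if $A$ has no discriminant.

\begin{theorem}\label{thm:size}
Let $\operatorname{char}K=2$, let $\chi$ be uniformly distributed in $\cD(K,H)$, and put $\ell=\log\log H$. The following hold as $H\to\infty$.
\begin{itemize}
\item[(i)] If $V=0$, the law of $s(\chi)$ converges to a probability measure.
\item[(ii)] If $\kappa\ne0$ then, for each $\eta>0$, we have $s(\chi)\ge(m_1-\eta)\ell$ with probability tending to $1$.
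\item[(iii)] If $\kappa\neq0$ and $V$ is an irreducible $G_K$-module, then $(s(\chi)-m_1\ell)/\sqrt{m_2\ell}$ converges in law to a standard Gaussian. If moreover the values of $r$ have greatest common divisor $1$, then
\[\sum_{k\in\mathbb Z}\left|\operatorname{Prob}\big(s(\chi)=k\big)-\frac{1+(-1)^{k+s(\one)}\delta}{\sqrt{2\pi m_2\ell}}\exp\left(-\frac{(k-m_1\ell)^2}{2m_2\ell}\right)\right|\longrightarrow0.\]
\end{itemize}
\end{theorem}

All the hypotheses of (iii) hold generically, in every dimension (Example \ref{ex:generic}). We do not determine the law of $s(\chi)$ when $V$ is reducible, or when $V\ne0$ and $\kappa=0$. The growth in (ii) has the same source as the Gaussian Tamagawa ratios of Klagsbrun--Lemke Oliver \cite{KL}, with Frobenius in the role of their rational $2$-isogeny.

We also extend Morgan's statistics for Shafarevich--Tate groups. Write $\Sha_{\rm nd}$ for the quotient of $\Sha$ by its maximal divisible subgroup.

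\begin{cor}\label{cor:sha}
Over any global field, and in either ordering, the proportion of $\chi$ for which $\dim\Sha_{\rm nd}(A^\chi/K)[2]$ is even has a limit. The limit is $1/2$ if $A$ has no discriminant.
\end{cor}

Outside characteristic $2$ the product $\delta$ is finite. This cannot be asserted in general.

\begin{example}[See Example \ref{ex:infinite}]
For the Jacobian of $y^2+y=tx^6+x^5$ over $\F_2(t)$, the factor $\delta_v$ lies strictly between $0$ and $1$ at every finite place of odd degree.
\end{example}

The proofs begin, as in \cite{KMR,Mor}, by writing $s(\chi)-s(\one)$ modulo $2$ as a sum of local norm indices. The main new step is to compute these indices, in terms of $\kappa$, for characters of conductor exponent $2$. Characters of larger exponent are rare enough that we need no formula for them. For Theorem \ref{thm:size} we use in addition that Artin--Schreier symbols are linear in the polar part of the character.

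\subsection*{Layout of the paper}
Section \ref{sec:parity} proves the parity formula over all global fields. Section \ref{sec:norm} constructs $\kappa$ and computes the norm indices. Theorem \ref{thm:main} and Corollary \ref{cor:sha} are proved in \S\ref{sec:count}, and Theorem \ref{thm:size} in \S\ref{sec:size}.

\subsection*{Notation}
Cohomology is fppf cohomology, and dimensions of $\F_2$-vector spaces are written $\dim$. We put $G_K=\operatorname{Aut}(\bar K/K)$ and $\dlog a=da/a$, and write $M/2$ for an abelian group modulo doubles or squares. A nonarchimedean place $v$ has valuation ring $\cO_v\subset K_v$ and residue field $k_v$ of order $q_v$. We fix a place $\bar v$ of $\bar K$ above $v$ and a Frobenius element $\sigma_v$ at $\bar v$. If $A$ has good reduction at $v$, the reduction is denoted $\tilde A$.

Elements of $\cC(K_v)$ are viewed as characters of $K_v^\times$. The \emph{exponent} of such a character $\chi$ is its conductor exponent, and $N_v(\chi)$ is the norm of its conductor (equal to $1$ for archimedean $v$). We call $\chi$ \emph{admissible} if $\operatorname{char}K\ne2$ or its exponent is at most $2$. Implied constants, and the positive constants $c$, may depend on $A$ and $K$.

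\section{Comparing Selmer groups under quadratic twist}\label{sec:parity}

Here we check that the parity formula of Kramer \cite{Kr81} and Morgan \cite[\S10]{Mor} holds in flat cohomology. The method is that of \cite{KMR,Mor}; compare also \cite[Theorem 5.9]{Ces}.

\subsection{Local conditions and norms}
As $-1$ acts trivially on the group scheme $T=A[2]$, we identify each $A^\chi[2]$ with $T$. For $\chi\in\cC(K_v)$ let $W_v(\chi)\subseteq H^1(K_v,T)$ be the Kummer image of $A^\chi(K_v)/2$, and put $W_v=W_v(\one)$. The finite group $\Sel^2(A^\chi/K)$ consists of the classes in $H^1(K,T)$ lying in $W_v(\chi_v)$ for all $v$. If $L/K_v$ is the extension cut out by $\chi\in\cC(K_v)$, set
\[h_v(\chi)=\dim A(K_v)/N_{L/K_v}A(L).\]

\begin{lemma}\label{lem:norm}
We have $\dim W_v/(W_v\cap W_v(\chi))=h_v(\chi)$.
\end{lemma}

\begin{proof}
Assume $\chi\ne\one$. Addition is an isogeny $A\times A^\chi\to\operatorname{Res}_{L/K_v}A$, whose kernel is the diagonal copy of $T$. Hence $W_v\cap W_v(\chi)$, which is the kernel of $H^1(K_v,T)\to H^1(K_v,A\times A^\chi)$, is the image of $A(L)$ under the connecting map. The first projection and the norm map this isogeny to $[2]:A\to A$. So the intersection is the Kummer image of $N_{L/K_v}A(L)$, a group which contains $2A(K_v)$.
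\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $A$ has good reduction at $v$. Then $h_v(\chi)$ depends only on $\chi|_{\cO_v^\times}$, and vanishes for unramified $\chi$. If $q_v$ is odd and $\chi$ is ramified, then $h_v(\chi)=\dim V^{\sigma_v}$.
\end{lemma}

\begin{proof}
The norm is surjective in unramified extensions \cite[Corollary 4.4]{Maz}. If two ramified characters agree on $\cO_v^\times$, the compositum of their fields is unramified over both, so the two groups of norms coincide. If $q_v$ is odd, the kernel of reduction is $2$-divisible, so for ramified $\chi$ the cokernel of the norm is $\tilde A(k_v)/2$.
\end{proof}

\subsection{Quadratic forms}
A subgroup of a quadratic space is \emph{Lagrangian} if it is its own orthogonal complement and the quadratic form vanishes on it. Let $\lambda$ be the polarisation, and let $\cL$ be the pullback of the Poincar\'e bundle along $(1,\lambda)$. It is symmetric and induces $2\lambda$, so its theta group is a central extension of $T$ by $\mathbb G_m$.

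We use the following results of Poonen--Rains \cite[\S4]{PR}, which hold in every characteristic and for any symmetric line bundle inducing $2\lambda$. The connecting map of the theta group defines a nondegenerate quadratic form $Q_v$ on the locally compact group $H^1(K_v,T)$, whose bilinear form is the Tate pairing. The group $W_v$ is a compact open Lagrangian. In the restricted product of the $H^1(K_v,T)$ with respect to the $W_v$, the image of $H^1(K,T)$ is Lagrangian for $Q=\sum_vQ_v$.

\begin{lemma}\label{lem:theta}
Each $W_v(\chi)$ is a compact open Lagrangian for $Q_v$.
\end{lemma}

\begin{proof}
Let $i$ be the involution of $\cL$ which lifts $-1$ and is the identity above $0$. Over $\bar K$ we have $\cL\cong\mathcal M^{2}$ with $\mathcal M$ symmetric. The corresponding involution of $\mathcal M$ acts on $\mathcal M|_T$ by a function on the scheme $T$ whose square is $1$. Therefore $i$ is the identity on $\cL|_T$.

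Let $g$ be a point of the theta group, with values in any $K$-algebra, lying over $x\in T$. Then $igi^{-1}$ is a scalar multiple of $g$. The two induce the same map from the fibre at $0$ to the fibre at $x$, so they are equal. Twisting $(A,\cL)$ by $\chi$ through $i$ thus gives a symmetric line bundle on $A^\chi$ with the same theta group. Now apply the quoted results to $A^\chi$.
\end{proof}

In particular, the quotients of $W_v$ and $W_v(\chi)$ by their intersection are finite and dual to each other. So $h_v(\chi)=0$ implies $W_v(\chi)=W_v$.

\begin{theorem}\label{thm:parity}
For every $\chi\in\cC(K)$ we have $s(\chi)\equiv s(\one)+\sum_vh_v(\chi_v)\pmod2$.
\end{theorem}

\begin{proof}
Let $J=\prod_v(W_v\cap W_v(\chi_v))$. The finite quadratic space $J^\perp/J$ is the direct sum of the images $Y_1$ and $Y_2$ of $\prod W_v$ and $\prod W_v(\chi_v)$. These are Lagrangians of dimension $\sum_vh_v(\chi_v)$. The global classes in $J^\perp$ give a third Lagrangian $Z$, and
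\[s(\chi)-s(\one)=\dim(Z\cap Y_2)-\dim(Z\cap Y_1).\]
The form $(y_1+y_2,y_1'+y_2')\mapsto\langle y_1,y_2'\rangle$ on $Z$ is alternating, since $\langle y_1,y_2\rangle=Q(y_1+y_2)=0$. An element $y_1+y_2$ is in its radical exactly when $y_1\in Z^\perp=Z$. So the radical is $(Z\cap Y_1)\oplus(Z\cap Y_2)$, and its dimension is congruent to $\dim Z$.
\end{proof}

\section{The local norm map in characteristic $2$}\label{sec:norm}

Throughout this section $\operatorname{char}K=2$.

\subsection{The pairing $\kappa$}

\begin{construction}
Let $k$ be an $\F_2$-algebra and $k[e]$ the ring of dual numbers over it. Let $\cB$ be a principally polarised abelian scheme over $k[e]$, with reduction $B/k$. For $Q\in B(k)[2]$, the Weil pairing with $Q$ is a homomorphism $B[2]\to\mu_2$. Its derivative is a linear form $\omega_Q$ on $\Lie B[2]=\Lie B$.

Lift $P\in B(k)[2]$ to $\tilde P\in\cB(k[e])$. Then $2\tilde P$ lies in the kernel of reduction $e\Lie B$, and we write $2\tilde P=e\,\partial P$. This kernel is killed by $2$, so $\partial P$ is independent of the lift and additive in $P$. Put
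\[\kappa_\cB(P,Q)=\omega_Q(\partial P)\in k.\]
This pairing is biadditive and commutes with change of $k$.
\end{construction}

\begin{defi}\label{def:kappa}
Choose a non-square $t\in K$. Let $\cB$ be the base change of $A$ along the homomorphism $K\to\bar K[e]$ given by $a\mapsto a+e\,da/dt$. Define $\kappa:V\times V\to\Omega$ by $\kappa=\kappa_\cB\,dt$, and let $D\subset\Omega$ be the finite group generated by its values.
\end{defi}

Changing $t$ rescales $e$, so $\kappa$ does not depend on $t$. It is $G_K$-equivariant.

Let $v$ be a place of good reduction and let $t\in K$ be a uniformiser at $v$. The construction can then be carried out over the valuation ring of $\bar v$. Hence $\kappa(P,Q)/dt$ is integral at $\bar v$, and
\begin{equation}\label{eq:special}
\kappa(P,Q)/dt\equiv\kappa_{\cB_v}(\bar P,\bar Q)\pmod{\bar v},
\end{equation}
where $\cB_v$ is the reduction of $A$ over $\cO_v/t^2=k_v[e]$, with $e=t$.

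The reduction map $V\to\tilde A(\bar k_v)[2]$ is surjective, because the $2$-torsion of an abelian scheme is finite and flat. For almost all $v$ it is also injective, and we then call $v$ \emph{regular}. At such places $V$ is unramified and $V^{\sigma_v}=\tilde A(k_v)[2]$.

\subsection{The cokernel of the norm}
We recall some Artin--Schreier theory \cite[XIV, \S5]{Ser}. A character $\chi\in\cC(K_v)$ is given by an equation $y^2+y=f$. We may take $f$ to be integral, if $\chi$ is unramified, or to have a pole of odd order $2m-1$, in which case the exponent is $2m$. There are $q_v^m$ quadratic characters of $\cO_v^\times$ of exponent at most $2m$. Finally $\chi(a)=(-1)^{\Tr\operatorname{res}(f\dlog a)}$, where $\Tr$ is the trace to $\F_2$.

Suppose that $\chi$ is admissible, so $f\in\alpha/t+\cO_v$ with $\alpha\in k_v$. For $\eta\in\Omega^{\sigma_v}$ integral at $\bar v$, put
\begin{equation}\label{eq:u}
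u_\chi(\eta)=\Tr\big(\alpha\cdot(\eta/dt\bmod\bar v)\big),
\end{equation}
and extend $u_\chi$ linearly to $\Omega$ in any way. Then $\chi(a)=(-1)^{u_\chi(\dlog a)}$ for units $a$.

\begin{lemma}\label{lem:dual}
Let $B$ be a principally polarised abelian variety over a finite field $k$ of characteristic $2$. Put $\wp(z)=z+z^{[2]}$ on the restricted Lie algebra $\mathfrak g=\Lie B$. Then $(z,Q)\mapsto\Tr\omega_Q(z)$ is a perfect pairing between $\mathfrak g/\wp\mathfrak g$ and $B(k)[2]$.
\end{lemma}

\begin{proof}
Every additive map $\mathfrak g\to\F_2$ is $\Tr\circ\,\omega$ for a unique $k$-linear form $\omega$. The map $z\mapsto\omega(z)+\omega(z^{[2]})^{1/2}$ is $k$-linear and has the same trace as $\omega(\wp z)$. So $\Tr\circ\,\omega$ kills $\wp\mathfrak g$ exactly when $\omega(z^{[2]})=\omega(z)^2$ for all $z$.

Group schemes of height one are equivalent to restricted Lie algebras, so these $\omega$ correspond to homomorphisms from the kernel of Frobenius to $\mu_2$. As $k$ is perfect, such homomorphisms are the same as homomorphisms $B[2]\to\mu_2$: both kinds factor through the common direct factor of multiplicative type. The Weil pairing identifies the latter with $B(k)[2]$.
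\end{proof}

The next result is the key local computation. Norm maps on ordinary abelian varieties were studied by Mazur \cite{Maz} and Lubin--Rosen \cite{LR}. Here the reduction need not be ordinary, and the term involving $\kappa$ determines the parity.

\begin{proposition}\label{prop:local}
Let $v$ be regular and let $\chi\in\cC(K_v)$ have exponent $2$. Then
\[h_v(\chi)=2\dim V^{\sigma_v}-r(u_\chi,\sigma_v).\]
Moreover, the image of $A^\chi(K_v)=\ker N_{L/K_v}\subset A(L)$ in $\tilde A(k_v)$ is the left radical $R_v(\chi)$ of $u_\chi\circ\kappa$ on $V^{\sigma_v}$.
\end{proposition}

\begin{proof}
Take $t=1/f$ as uniformiser. This is allowed, since \eqref{eq:special} and \eqref{eq:u} depend only on $t$ modulo $t^2$. Then $\pi=1/y$ satisfies $\pi^2+t\pi+t=0$. So $\cO_L=\cO_v[\pi]$, and $\pi$ has trace and norm equal to $t$.

Write the formal group law of $A$ as $X+Y+b(X,Y)+\cdots$, with $b$ bilinear. Applying an invariant derivation twice to the coordinates shows that $b(z,z)$ reduces to $z^{[2]}$ in $\mathfrak g=\Lie\tilde A$. Each point of $\hat A(\pi\cO_L)$ has the form $\pi z+tz'$, with $z$ and $z'$ vectors over $\cO_v$, and
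\[N_{L/K_v}(\pi z+tz')\equiv t\big(z+b(z,z)\big)\pmod{t^2}.\]
Indeed, the omitted terms are divisible by $\pi^3$, and $\pi^3\cO_L\cap\cO_v=t^2\cO_v$. If $t^n$ divides $z$, with $n\ge1$, then $N_{L/K_v}(\pi z)\equiv tz\pmod{t^{2n+1}}$. By successive approximation, every point of $\hat A(t^2\cO_v)$ is a norm. The cokernel of the norm on the formal group is therefore $\mathfrak g/\wp\mathfrak g$.

On $\tilde A(k_v)$ the norm induces multiplication by $2$. The snake lemma gives an exact sequence
\[A^\chi(K_v)\to\tilde A(k_v)[2]\to\mathfrak g/\wp\mathfrak g\to A(K_v)/N_{L/K_v}A(L)\to\tilde A(k_v)/2\to0.\]
To evaluate the second map at $P$, lift $P$ to $\tilde P\in A(K_v)$. The norm of $\tilde P$ is $2\tilde P$, so the image is $\partial P$. By Lemma \ref{lem:dual} and \eqref{eq:special}, the second map is thus identified with $V^{\sigma_v}\to(V^{\sigma_v})^*$, $P\mapsto u_\chi(\kappa(P,-))$. Both assertions follow.
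\end{proof}

\begin{remark}
Let $\cG$ act on $M=V^*\oplus V$, with $G_K$ acting diagonally and $u$ acting by $(\phi,P)\mapsto(\phi+u\kappa(P,-),P)$. Then $\dim M^{(u,\sigma)}=2\dim V^\sigma-r(u,\sigma)$. So $\epsilon$ records the parity of the dimension of a fixed space, just as it does in other characteristics.
\end{remark}

\subsection{Existence of a discriminant}
If $\kappa=0$, for instance if $V=0$, then $1$ is a discriminant.

\begin{proposition}\label{prop:ordinary}
If $A$ is ordinary, then $A$ has a discriminant if and only if $\epsilon$ is a homomorphism.
\end{proposition}

\begin{proof}
Over the separable closure $K^s$, the group scheme $T$ is an extension of $V$ by its Cartier dual. Pulling back along $P$ and pushing out along $Q$ gives a Kummer class $a(P,Q)\in K^{s\times}/2$. At a regular place this is the Serre--Tate parameter modulo squares. By the construction of that parameter \cite[\S2]{Kat}, it is congruent to $1+t\kappa_{\cB_v}(\bar P,\bar Q)$ modulo $t^2$. So $\kappa(P,Q)$ and $\dlog a(P,Q)$ have the same value at almost all places, and are equal.

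Suppose that $\epsilon$ is a homomorphism. As $\epsilon(0,\sigma)=1$, we have $\epsilon(u,\sigma)=(-1)^{u(\eta)}$ for a unique $\eta\in D$, which must be $G_K$-invariant. Now $\dlog$ is injective on $K^{s\times}/2$, and $(K^{s\times}/2)^{G_K}=K^\times/2$ by Hilbert's Theorem 90. Hence $\eta=\dlog\Delta$ with $\Delta\in K^\times$. The converse is clear.
\end{proof}

\begin{example}[Elliptic curves]\label{ex:elliptic}
Here $\dim V\le1$, so $\epsilon$ is a homomorphism and a discriminant exists. An ordinary curve $y^2+xy=x^3+a_2x^2+a_6$ has $j=1/a_6$, and its point of order $2$ is $(0,\sqrt{a_6})$. By the proof above, $\kappa\neq0$ exactly when this point is inseparable, that is, when $j\notin K^2$. All of Theorem \ref{thm:size}(iii) then applies, with $m_1=m_2=1/2$.
\end{example}

\begin{example}[Generic abelian varieties]\label{ex:generic}
Let $g=\dim A\ge2$. Suppose that $A$ is ordinary and that every symmetric form on $V$ occurs as $u\circ\kappa$. Then $r$ takes the value $1$. The three symmetric $2\times2$ matrices of rank $1$ have a sum of rank $2$, so $\epsilon$ is not a homomorphism.

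Such $A$ exist, with $V$ irreducible, for every $g$. On the ordinary locus of the moduli space with level $3$ structure, the monodromy on $V$ is $\mathrm{GL}_g(\F_2)$ \cite[V.7]{FC}. So there are ordinary points $B$, over arbitrarily large finite fields $k$, at which Frobenius acts irreducibly. By Serre--Tate theory \cite{Kat}, the map $\cB\mapsto\kappa_\cB$ identifies the tangent space at $B$ with the space of Galois equivariant symmetric pairings $B(\bar k)[2]\times B(\bar k)[2]\to\bar k$. Outside a bounded number of proper subspaces, the entries of $\kappa_\cB$ on and above the diagonal are linearly independent over $\F_2$. Take a smooth curve through $B$ in such a direction. By \eqref{eq:special}, the abelian variety over its function field has the required properties.
\end{example}

\section{Disparity in Selmer ranks}\label{sec:count}

Now $K$ is any global field. If $\operatorname{char}K\ne2$, call $v$ \emph{regular} if it is nonarchimedean, $q_v$ is odd, and $A$ has good reduction at $v$. Fix a nonempty finite set $\Sigma$ containing all places that are not regular. We take $\Sigma$ so large that the ring $\cO_\Sigma$ of $\Sigma$-integers is principal, and that $\Delta\in\cO_\Sigma^\times$ if $A$ has a discriminant.

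\begin{defi}\label{def:delta}
Let $\mu_v$ be the probability measure on $\cC(K_v)$ proportional to $N_v(\chi)^{-1}$, and let $\mu_v'$ be the uniform measure on admissible characters. If $\Delta$ is a discriminant, put
\[\delta_v=\int\chi(\Delta)(-1)^{h_v(\chi)}\,d\mu_v(\chi),\qquad\delta=\prod_v\delta_v.\]
Define $\delta_v'$ and $\delta'$ in the same way using $\mu_v'$.
\end{defi}

For $v\notin\Sigma$ the integrand is $1$ on admissible characters, by Lemma \ref{lem:good} and Proposition \ref{prop:local}. So $\delta_v'=1$ and $\delta_v=1+O(q_v^{-2})$ at these places.

\subsection{Sums over global characters}
We count characters by the usual method of class field theory, as in \cite{Woo}. Let $E=\cO_\Sigma^\times/2$. Put $\cU_v=\cC(K_v)$ for $v\in\Sigma$, and let $\cU_v$ be the group of quadratic characters of $\cO_v^\times$ otherwise. Then $\cC(K)$ is the group of tuples in $\bigoplus_v\cU_v$ which are trivial on $E$. Hence, given absolute convergence,
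\begin{equation}\label{eq:poisson}
\sum_{\chi\in\cC(K)}\prod_vF_v(\chi_v)=\frac1{|E|}\sum_{a\in E}\prod_v\sum_{\chi\in\cU_v}F_v(\chi)\chi(a).
\end{equation}

\begin{defi}
Let $\gamma$ be a class function on $\cG$ of absolute value $1$. We assume that it depends only on the image of $\sigma$ in a finite Galois group and, in characteristic $2$, on $u|_{D^\sigma}$. A \emph{weight of type $\gamma$} is a product $F(\chi)=\prod_vF_v(\chi_v)$ of functions $F_v$ on $\cU_v$, bounded by $1$, such that for $v\notin\Sigma$:
\begin{itemize}
\item[(i)] $F_v(\one)=1$;
\item[(ii)] for admissible ramified $\chi$, the value $F_v(\chi)$ is $\gamma(\sigma_v)$ if $\operatorname{char}K\ne2$, and $\gamma(u_\chi,\sigma_v)$ if $\operatorname{char}K=2$.
\end{itemize}
For $a\in E$ let $\beta_a=\gamma\epsilon_a$ if $\operatorname{char}K\ne2$. If $\operatorname{char}K=2$, let $\beta_a(\sigma)$ be the average of $(\gamma\epsilon_a)(u,\sigma)$ over $u$.
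\end{defi}

The results above say that
\[w(\chi):=(-1)^{s(\chi)-s(\one)}=\prod_v(-1)^{h_v(\chi_v)}\]
is a weight of type $\epsilon$.

\begin{lemma}\label{lem:average}
Let $F$ have type $\gamma$. For almost all $v$, the average of $F_v(\chi)\chi(a)$ over admissible $\chi\in\cU_v$ is $(1+\beta_a(\sigma_v))/2$ if $\operatorname{char}K\neq2$, and $\beta_a(\sigma_v)+O(q_v^{-1})$ if $\operatorname{char}K=2$. The error term vanishes if $\gamma(0,\sigma_v)=1$.
\end{lemma}

\begin{proof}
In the first case the nontrivial element of $\cU_v$ sends $a$ to $\epsilon_a(\sigma_v)$. In the second, reduction at $\bar v$ is injective on the finite group $D+\dlog E$ for almost all $v$. As $\alpha$ in \eqref{eq:u} runs over $k_v$, the form $u_\chi$ therefore runs uniformly over the dual of $(D+\dlog E)^{\sigma_v}$. Only $\alpha=0$ contributes to the error.
\end{proof}

Put $z=s$ if $\operatorname{char}K\ne2$ and $z=2s-1$ if $\operatorname{char}K=2$, and write
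\[P_{a,v}(z)=\sum_{\chi\in\cU_v}F_v(\chi)\chi(a)N_v(\chi)^{-s},\qquad\prod_vP_{a,v}(z)=\sum_Nb_NN^{-z}.\]
By \eqref{eq:poisson}, if $\operatorname{char}K\ne2$ then $a$ contributes $b_N/|E|$ to the sum of $F(\chi)$ over $N(\chi)=N$. If $\operatorname{char}K=2$ it contributes $Nb_N/|E|$ to the sum over $N(\chi)=N^2$. For an irreducible character $\rho$ of $G_K$ put $z_\rho=\langle\beta_a,\rho\rangle$, and write $z_1$ for the mean of $\beta_a$.

\begin{lemma}\label{lem:analytic}
There is a constant $C$ as follows. If $K$ is a number field, then
\[\sum_{N\le x}b_N=x(\log x)^{z_1-1}\big(C+O(1/\log x)\big).\]
If $K$ has constant field $\F_q$, then
\[b_{q^n}=q^nn^{z_1-1}\big(C+O(1/n)\big)+O\Big(q^n\sum_{\rho}n^{\operatorname{Re}z_\rho-1}\Big),\]
where $\rho$ runs over the nontrivial characters of a fixed, sufficiently large constant field extension. In the second case, if $F$ varies continuously with a parameter, then $C$ is continuous and the errors are locally uniform.

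If $\beta_a=1$ then $C=c_K\prod_v(1-q_v^{-1})P_{a,v}(1)$, where $c_K>0$ depends only on $K$ and $q_v^{-1}=0$ for archimedean $v$.
\end{lemma}

\begin{proof}
The power series $P_{a,v}$ in $q_v^{-z}$ have uniformly bounded coefficients. For $v\notin\Sigma$ the constant term is $1$, and by Lemma \ref{lem:average} the linear coefficient is $\beta_a(\sigma_v)+O(q_v^{-1})$. So the Euler product is $\prod_\rho L(z,\rho)^{z_\rho}$ times a series absolutely convergent for $\operatorname{Re}z>1/2$.

For number fields, apply the Selberg--Delange method \cite[II.5]{Ten} with the classical zero-free region for Artin $L$-functions. For function fields put $Z=q^{-z}$. By Weil's theorem, the product is $\prod_\rho(1-\rho(\mathrm{Frob}_q)qZ)^{-z_\rho}$, taken over characters of the constant field extension, times a function holomorphic on $|Z|<q^{-1/2}$. Now apply singularity analysis \cite[Theorem VI.5]{FS}.
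\end{proof}

\subsection{Main theorems for parities}

\begin{proposition}\label{prop:mean}
Let $F$ be a weight of type $\epsilon$.
\begin{itemize}
\item[(i)] If $\Delta$ is a discriminant, the average of $F$ on $\cC(K,X)$ is $\prod_v\int F_v(\chi)\chi(\Delta)\,d\mu_v'$ for all large $X$. Its average on $\cD(K,H)$ is $\prod_v\int F_v(\chi)\chi(\Delta)\,d\mu_v+O((\log H)^{-c})$.
\item[(ii)] If there is no discriminant, the first average tends to $0$, and vanishes for large $X$ when $\operatorname{char}K\ne2$. The second is $O((\log H)^{-c})$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $\beta_a$ takes values in $[-1,1]$, and is identically $1$ exactly when $a$ is a discriminant. In characteristic $2$ it never takes the value $-1$, because $(\epsilon\epsilon_a)(0,\sigma)=1$. The sizes of $\cC(K,X)$ and $\cD(K,H)$ are given by the case $A=0$, $F=1$, $\Delta=1$ of the calculations below.

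For $\cC(K,X)$, apply \eqref{eq:poisson} to the permitted local characters, and divide each local sum by its number of terms. Suppose that $a$ is not a discriminant. If $\operatorname{char}K\ne2$, then Lemma \ref{lem:average} and the Chebotarev density theorem give a local factor equal to $0$. The same holds in characteristic $2$ when $\Delta$ exists, since $\epsilon\epsilon_a=\epsilon_{a\Delta}$ then gives $\beta_a=0$. In the remaining case, infinitely many factors equal a fixed number of absolute value less than $1$, so the product tends to $0$. The term $a=\Delta$ gives the stated value.

For $\cD(K,H)$, apply Lemma \ref{lem:analytic}. Each exponent occurring there satisfies $\operatorname{Re}z_\rho<1$ unless $\beta_a=\rho$. For trivial $\rho$ this means that $a=\Delta$. For nontrivial $\rho$ it forces $\rho$ to be quadratic and the characteristic to be odd. Then $\rho=\epsilon_{a_0}$ for a non-square constant $a_0$, and $a=a_0\Delta$. A tuple of conductor norm $q^n$ has $\prod_v\chi_v(a_0)=(-1)^n$. So this extra term doubles the term $a=\Delta$ for even $n$ and cancels it for odd $n$, in numerator and denominator alike. Every other term saves a power of $\log H$. The ratio of the two constants $C$ is the stated product.
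\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:mean} with $F=w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sha}]
Let $\rk_2$ denote the corank of the $2^\infty$-Selmer group. Then
\[s(\chi)=\rk_2(A^\chi)+\dim A(K)[2]+\dim\Sha_{\rm nd}(A^\chi/K)[2].\]
Up to a fixed sign, $(-1)^{\rk_2(A^\chi)}$ is a product over $v\in\Sigma$ of signs depending only on $\chi_v$. For number fields this is proved in \cite[\S10.4]{Mor}. For function fields of any characteristic, $(-1)^{\rk_2}$ is the global root number \cite[Theorem 1.1]{TY}. The local root number of $A^\chi$ at $v\notin\Sigma$ is $\chi_v(-1)^{\dim A}$, and $\prod_v\chi_v(-1)=1$, which gives the claim. So $(-1)^{\dim\Sha_{\rm nd}(A^\chi/K)[2]}$ is a weight of type $\epsilon$, and Proposition \ref{prop:mean} applies.
\end{proof}

\begin{example}\label{ex:infinite}
Let $K=\F_2(t)$ and let $A$ be the Jacobian of the genus $2$ curve $C:y^2+y=tx^6+x^5$. The chart at infinity is $Y^2+X^3Y=t+X$, so $C$ has good reduction at every finite place. There is a single branch point, so $V=0$. We may take $\Delta=1$ and $\Sigma=\{\infty\}$, and then $E$ is trivial. For finite $v$ the inadmissible characters have measure $1/(q_v^2+q_v)$, so $\delta_v\ge2/3$.

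Let $v$ have odd degree. Write $K_v=k_v((\varpi))$ with $t=\theta+\varpi$ and $\theta\in k_v$. Let $\chi\in\cC(K)$ be split at $\infty$, ramified only at $v$, and given there by some $f\in\varpi^{-5}+\cO_v$. Put $x=z/\varpi$ and replace $y$ by $y+\sqrt\theta x^3$. Over $K_v$ the twist $C^\chi$ becomes
\[y^2+y=\varpi^{-5}\big(z^6+z^5+1+\sqrt\theta\varpi^2z^3+O(\varpi^5)\big).\]
The polynomial $z^6+z^5+1$ is irreducible over $\F_2$. So for $z$ in any extension of $K_v$ of odd degree, the right side has odd negative valuation, and there is no solution. The point at infinity has degree $2$. Hence $C^\chi$ has no $K_v$-rational divisor of degree $1$. Such divisors do exist at places of good reduction.

By \cite[Theorem 8 and Corollary 12]{PS}, for a genus $2$ Jacobian the parity of $\dim\Sha_{\rm nd}[2]$ is that of the number of places having no such divisor. This parity therefore differs for $A$ and $A^\chi$, while the root numbers agree. So $h_v(\chi_v)$ is odd by Theorem \ref{thm:parity}, and $\delta_v<1$. (We use \cite{PS} as stated there, for all global fields; see \cite[\S1]{Shu} for comments on the pairing in characteristic $2$. No other result here depends on this example.)
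\end{example}

\section{The distribution of Selmer ranks in characteristic $2$}\label{sec:size}

Let $\operatorname{char}K=2$, with constant field $\F_q$. Let $K'/K$ be the Galois extension cut out by $V$, with group $\Gamma$. Enlarge $\Sigma$ so that $\cO_{K',\Sigma}$ is principal, and fix a generator $\pi_v\in\cO_\Sigma$ of each prime $v\notin\Sigma$.

Put $\cD_n=\{\chi:N(\chi)=q^{2n}\}$. By Lemma \ref{lem:analytic} we have $|\cD_n|\asymp q^{2n}$ for large $n$. It therefore suffices to prove Theorem \ref{thm:size} for $\chi$ uniform in $\cD_n$, with $\ell=\log n$, since changing $\ell$ by a bounded amount affects none of its assertions. The same lemma shows that $\bigoplus_v\cU_v$ contains $O(q^{2n})$ tuples of conductor norm $q^{2n}$. Hence, uniformly in $v$ and $\psi\in\cU_v$,
\begin{equation}\label{eq:tight}
\operatorname{Prob}(\chi\text{ has component }\psi\text{ at }v)\ll N_v(\psi)^{-1}.
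\end{equation}
In particular, the probability that $\chi_v$ is inadmissible is $O(q_v^{-2})$, which is summable over $v$.

\begin{proof}[Proof of Theorem \ref{thm:size}(i)]
If $V=0$ then $W_v(\chi)=W_v$ for $v\notin\Sigma$ and admissible $\chi$, by Proposition \ref{prop:local}. So, outside an event of probability $O(\sum_{v\notin\Sigma}q_v^{-2})$, the Selmer group is determined by $(\chi_v)_{v\in\Sigma}$. Proposition \ref{prop:mean}, applied to the zero abelian variety, shows that this tuple has limiting law $\prod_{v\in\Sigma}\mu_v$ on $\cD(K,H)$. Now let $\Sigma$ grow.
\end{proof}

From now on we assume that $\kappa\ne0$.

\subsection{The ramification of a typical character}
For a function $f$ on $\cG$, let $f(\chi)$ be the sum of $f(u_{\chi_v},\sigma_v)$ over those $v\notin\Sigma$ at which $\chi$ has exponent $2$. Write $\EE f$ for the average of $f$ over $\cG$.

\begin{lemma}\label{lem:clt}
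Let $f$ be $r$, or the indicator function of a conjugacy class of $\Gamma$. For fixed real $y$, the average over $\cD_n$ of $\exp\big(iy(f(\chi)-\ell\,\EE f)/\sqrt\ell\big)$ tends to $\exp(-y^2\EE f^2/2)$. Inserting the factor $w(\chi)$ multiplies the limit by $\delta$.
\end{lemma}

\begin{proof}
The weights $e^{i\theta f(\chi)}$ and $w(\chi)e^{i\theta f(\chi)}$ have types $e^{i\theta f}$ and $\epsilon e^{i\theta f}$. For $a=1$, respectively $a=\Delta$, we have $z_1=\EE e^{i\theta f}$. All other exponents have real part less than $1$ at $\theta=0$, by the proof of Proposition \ref{prop:mean}, and hence also for small $\theta$. By Lemma \ref{lem:analytic} the averages of the two weights are
\[C(\theta)\exp\big(\ell(\EE e^{i\theta f}-1)\big)+O(n^{-c}),\]
with $C$ continuous and $C(0)=1$, respectively $C(0)=\delta$. Take $\theta=y/\sqrt\ell$.
\end{proof}

\begin{defi}\label{def:frame}
For $\chi\in\cD_n$ let $S$ be the set of $v\notin\Sigma$, of degree greater than $\ell^2$, at which $\chi$ has exponent $2$. Let $\Sigma'$ be the union of $\Sigma$ and the other places where $\chi$ ramifies. The \emph{frame} of $\chi$ is the triple $(S,\Sigma',(\chi_v)_{v\in\Sigma'})$. It is \emph{good} if:
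\begin{itemize}
\item[(a)] $|\Sigma'|+\sum_{v\in\Sigma'}h_v(\chi_v)\le\ell^{1/4}$;
\item[(b)] $|S|\le2\ell$, and each conjugacy class of $\Gamma$ contains $\sigma_v$ for at least $\ell/(2|\Gamma|)$ places $v\in S$;
\item[(c)] for each $v\in S$, no nonzero element of $D_v=D+\dlog\cO^\times_{K',\Sigma'\cup S\setminus\{v\}}$ vanishes at $\bar v$.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:frame}
The frame is good with probability tending to $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight}, the expected number of places of degree at most $\ell^2$ and exponent $2$ is $O(\log\ell)$. Outside $\Sigma$ each of them has $h_v\le2\dim V$. Again by \eqref{eq:tight}, the components at $\Sigma$ and the inadmissible components belong to a fixed finite list, outside an event of arbitrarily small probability. This gives (a), and (b) then follows from Lemma \ref{lem:clt}.

Assume (a) and (b), so that $|D_v|\le e^{O(\ell)}$. The group $D_v$ is determined by the components of $\chi$ away from $v$. Its elements are rational sections of a fixed line bundle on a fixed curve, with poles of total degree $O(n)$. So each nonzero element has $O(n)$ zeros. Given the other components, (c) can thus fail for only $e^{O(\ell)}$ choices of $v$. If $v$ has degree $j$, there are fewer than $q^j$ choices for the component at $v$. The number of failures is therefore at most
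\[\sum_{j>\ell^2}q^{2(n-j)}e^{O(\ell)}q^j=o(q^{2n}).\qedhere\]
\end{proof}

\subsection{The local conditions}
Regard $V$ as the maximal \'etale quotient of $T$, and let $V^\vee$ be its Cartier dual. The quotient map and its dual induce maps
\[H^1(-,V^\vee)\xrightarrow{\ \iota\ }H^1(-,T)\xrightarrow{\ \pr\ }H^1(-,V),\]
which are adjoint for the local pairings. Their composite is zero because $V^\vee$ is connected. Put $I_v=\iota H^1(K_v,V^\vee)$.

Let $W$ be a compact open Lagrangian in $H^1(K_v,T)$. Then $\pr(W)$ is finite, since $H^1(K_v,V)$ is discrete. Moreover $\iota(\phi)\in W$ exactly when $\phi$ is orthogonal to $\pr(W)$. Local duality \cite[III.6.10]{Mil} therefore gives
\begin{equation}\label{eq:adjoint}
I_v/(I_v\cap W)\cong\pr(W)^*.
\end{equation}

For regular $v$ put $d_v=\dim V^{\sigma_v}$ and $\Lambda_v=(W_v+I_v)\cap\ker\pr$. Note that $\Lambda_v$ is defined without reference to any character.

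\begin{lemma}\label{lem:conditions}
Let $v$ be regular and let $\chi\in\cC(K_v)$ have exponent $2$.
\begin{itemize}
\item[(i)] The group $\pr(W_v)$ is the group of unramified classes, and
\[\pr(W_v(\chi))=\{\chi\otimes x+c_v(x):x\in R_v(\chi)\},\]
where $c_v(x)$ is unramified and independent of $\chi$.
\item[(ii)] The group $W^0=W_v(\chi)\cap\ker\pr$ is contained in $\Lambda_v$, and
\[\Lambda_v/W^0=I_v/(I_v\cap W^0)\cong R_v(\chi)^*.\]
Also $\dim(W_v+\Lambda_v)/W_v=d_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $P\in A^\chi(K_v)$ and choose a geometric point $P'$ of $A$ with $2P'=P$. The image of $P$ in $H^1(K_v,V)$ is the class of $g\mapsto\chi(g)gP'-P'$. As $v$ is regular, we may compute this after reduction. If $P$ and $P'$ reduce to $x$ and $x'$, the result is $\chi\otimes x$ plus the class $c_v(x)$ of $g\mapsto gx'-x'$. By Proposition \ref{prop:local}, $x$ runs over $R_v(\chi)$. For the trivial character, the same calculation and Lang's theorem give all the unramified classes.

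(ii) Put $J=W_v\cap W_v(\chi)$ and $r_v=r(u_\chi,\sigma_v)$. By (i), the groups $\pr(W_v)$ and $\pr(W_v(\chi))$ meet trivially and have dimensions $d_v$ and $d_v-r_v$. So $\pr(J)=0$, and Proposition \ref{prop:local} gives
\[\dim W^0/J=d_v,\qquad\dim(W_v\cap\ker\pr)/J=d_v-r_v.\]
Since $\pr(J)=0$ we have $I_v\subseteq J^\perp=W_v+W_v(\chi)$. Since $\pr(I_v)=0$ it follows that $I_v\subseteq W_v+W^0$. By \eqref{eq:adjoint}, $(W_v+I_v)/W_v$ has dimension $d_v$, so $W_v+I_v=W_v+W^0$. This proves the last assertion, and shows that $\Lambda_v=(W_v\cap\ker\pr)+W^0$. Hence $\Lambda_v/W^0$ has dimension $d_v-r_v$. By \eqref{eq:adjoint}, its subspace $I_v/(I_v\cap W^0)$ is $R_v(\chi)^*$, which has the same dimension.
\end{proof}

\subsection{An exact formula}
Fix a good frame and a character $\chi$ with this frame. For $v\in S$ write $u_v=u_{\chi_v}$, $r_v=r(u_v,\sigma_v)$ and $R_v=R_v(\chi_v)$. Put $d_S=\sum_{v\in S}d_v$ and $r_S=\sum_{v\in S}r_v$.

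Since $V^\vee(K')=0$, restriction identifies $H^1(K,V^\vee)$ with $\Hom_\Gamma(V,K'^\times/2)$. Consider the subgroup
\[\cE=\Hom_\Gamma\big(V,\cO^\times_{K',\Sigma\cup S}/2\big).\]
Taking valuations above $S$ maps $\cE$ to $\bigoplus_{v\in S}(V^*)^{\sigma_v}$. The kernel is $\Hom_\Gamma(V,\cO_{K',\Sigma}^\times/2)$, and the cokernel embeds in $\operatorname{Ext}^1_{\F_2[\Gamma]}(V,\cO_{K',\Sigma}^\times/2)$. Hence $\dim\cE=d_S+O(1)$.

Let $\cE'$ be the group of $\phi\in\cE$ such that $\iota(\phi)_v\in W_v(\chi_v)$ for all $v\notin S$. Outside $\Sigma'$ this condition is automatic, because units pair trivially with unramified classes. At $v\in\Sigma'$ it imposes at most $\dim\pr(W_v)+h_v(\chi_v)$ linear conditions. So $\cE'$ has codimension $O(\ell^{1/4})$ in $\cE$. Define $\Phi:\cE'\to\bigoplus_{v\in S}R_v^*$ by
\begin{equation}\label{eq:Phi}
\Phi(\phi)\big((x_v)_v\big)=\sum_{v\in S}\big\langle\phi,\ \chi_v\otimes x_v+c_v(x_v)\big\rangle_v.
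\end{equation}

\begin{proposition}\label{prop:exact}
We have $s(\chi)\ge r_S-O(\ell^{1/4})$. There is an integer $b=O(\ell^{1/4})$, depending only on the frame, such that $s(\chi)=b+r_S$ whenever $\Phi$ is surjective.
\end{proposition}

\begin{proof}
The kernel of $\iota$ on $H^1(K,V^\vee)$ has bounded order, and $\iota(\ker\Phi)\subseteq\Sel^2(A^\chi/K)$. The target of $\Phi$ has dimension $d_S-r_S$, so the lower bound follows.

Let $\cR\subseteq H^1(K,T)$ be defined by the local conditions $\Lambda_v$ for $v\in S$ and $W_v(\chi_v)$ elsewhere. It depends only on the frame and contains $\iota(\cE')$. Comparing its local conditions with the $W_v$ gives
\[\dim\cR\le s(\one)+d_S+\sum_{v\in\Sigma'}h_v(\chi_v).\]
So $b=\dim\cR-d_S$ is $O(\ell^{1/4})$.

Suppose that $\Phi$ is surjective and let $\xi\in\Sel^2(A^\chi/K)$. For $v\in S$ write $\pr\xi_v=\chi_v\otimes x_v+c_v(x_v)$. If $\phi\in\cE'$, then $\iota(\phi)$ and $\xi$ pair trivially at every $v\notin S$. By reciprocity $\Phi(\phi)((x_v))=0$, and so all the $x_v$ vanish. By Lemma \ref{lem:conditions}(ii), the Selmer group is therefore the kernel of the natural map $\cR\to\bigoplus_{v\in S}R_v^*$. This map is surjective, because its composite with $\iota$ is $\Phi$. Hence $s(\chi)=\dim\cR-(d_S-r_S)$.
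\end{proof}

\subsection{Varying the polar parts}
Keep the good frame fixed. For $v\in S$ the restriction $\chi_v|_{\cO_v^\times}$ is given by a polar part $\alpha_v/\pi_v$ with $\alpha_v\in k_v^\times$. The characters with this frame correspond to the tuples $(\alpha_v)_{v\in S}$ satisfying
\begin{equation}\label{eq:constraint}
\prod_{v\in\Sigma'\cup S}\chi_v(a)=1\quad\text{for all }a\in E'=\cO_{\Sigma'}^\times/2.
\end{equation}
The remaining local values are then given by
\begin{equation}\label{eq:bits}
\chi_v(\pi_v)=\prod_{v'\in\Sigma'\cup S\setminus\{v\}}\chi_{v'}(\pi_v)\qquad(v\in S).
\end{equation}

In the \emph{free model} we choose the $\alpha_v$ independently and uniformly, ignoring \eqref{eq:constraint}, and we use \eqref{eq:bits} to define the $\chi_v$ and $\Phi$. By Definition \ref{def:frame}(c), the linear map $k_v\to\Hom(D_v^{\sigma_v},\F_2)$ sending $\alpha_v$ to $u_v$ is surjective. Its target has order $e^{O(\ell)}$, whereas $q_v\ge2^{\ell^2}$. We may therefore treat the restrictions $u_v|_{D_v^{\sigma_v}}$ as independent and uniform: the exclusion of $\alpha_v=0$ changes their joint probabilities only by a factor $1+O(2^{-\ell^2/2})$. In particular, \eqref{eq:constraint} holds with probability at least $2^{-O(\ell^{1/4})}$.

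\begin{lemma}\label{lem:onto}
If $V$ is irreducible, then $\Phi$ is surjective for all but a proportion $O(e^{-c\ell})$ of the characters with a given good frame.
\end{lemma}

\begin{proof}
It suffices to prove this in the free model. Condition on all the restrictions $u_v|_{D^{\sigma_v}}$, which determine the $R_v$, and suppose that $r_S>0$. We claim that each nonzero $x=(x_v)\in\bigoplus R_v$ annihilates $\Phi(\cE')$ with probability at most $2^{-d_S+O(\ell^{1/4})}$.

First suppose that $\Gamma\ne1$, so that $V^\Gamma=0$. Choose $v$ with $x_v\ne0$. Condition further on $\alpha_{v'}$ for all $v'\ne v$, and on the restriction of $u_v$ to
\[D'=D^{\sigma_v}+\dlog\cO^\times_{\Sigma'\cup S\setminus\{v\}}.\]
By \eqref{eq:bits} this determines $\chi_{v'}$ for all $v'\ne v$. Let $\cE''$ consist of those $\phi\in\cE'$ whose values are units above $v$. It has codimension at most $\dim V$ in $\cE'$. For $\phi\in\cE''$, the term at $v$ in \eqref{eq:Phi} is $u_v(\dlog\phi(x_v))$, and the other terms are already determined.

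A nonzero $\phi$ is injective, as $V$ is irreducible. So $\phi(x_v)$ is not $\Gamma$-invariant, and $\dlog\phi(x_v)\notin\dlog K^\times$. The image of $\cE''$ in $D_v^{\sigma_v}/D'$ therefore has dimension at least $\dim\cE''-\dim D$. If $x$ annihilates $\Phi(\cE'')$, then $u_v$ satisfies this many independent affine conditions. The claim follows in this case.

Now suppose that $\Gamma=1$, so that $V=\F_2$, $\cE=\cO_{\Sigma\cup S}^\times/2$ and $d_S=|S|$. Let $S_1$ be the support of $x$ and let $S_2=S\setminus S_1$. Both are nonempty, the second because $r_S>0$. Write characters additively. By \eqref{eq:bits}, the right side of \eqref{eq:Phi} at $\phi=\pi_v$ is
\[\sum_{v'\in S_1}\chi_{v'}(\pi_v)\quad(v\in S_2),\qquad\quad\text{constant}+\sum_{v'\in S_2}\chi_{v'}(\pi_v)\quad(v\in S_1).\]
Choose $v_1\in S_1$ and $v_2\in S_2$, and fix all the other polar parts. The first family of values is then controlled by $\alpha_{v_1}$ alone, and the second by $\alpha_{v_2}$ alone. So any given vector of these $|S|$ values has probability $O(2^{-|S|})$. At most $2^{O(\ell^{1/4})}$ vectors are compatible with vanishing on $\cE'$. This proves the claim.

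There are $2^{d_S-r_S}$ choices of $x$. The conditional probability that $\Phi$ is not surjective is thus at most $2^{-r_S+O(\ell^{1/4})}$, a bound which also holds when $r_S=0$. As $\kappa\ne0$, the mean of $2^{-r_v}$ is at most $1-c$ when $v$ splits completely in $K'$. By Definition \ref{def:frame}(b), the mean of $2^{-r_S}$ is $O(e^{-c\ell})$.
\end{proof}

\begin{lemma}\label{lem:fourier}
Suppose that the values of $r$ have greatest common divisor $1$. Then the average of $e^{i\theta r_S}$ over the characters with a given good frame is
\[O\big(\exp(-c\ell\|\theta/\pi\|^2)+2^{-\ell^2/2}\big),\]
where $\|\cdot\|$ is the distance to the nearest integer.
\end{lemma}

\begin{proof}
Detect \eqref{eq:constraint} by orthogonality. Up to the second error term, the average is
\[\sum_{a\in E'}\pm\prod_{v\in S}\EE\big(e^{i\theta r_v}(-1)^{u_v(\dlog a)}\big),\]
with each $u_v$ uniform on the dual of $D_v^{\sigma_v}$. Since $r_v$ depends only on $u_v|_{D^{\sigma_v}}$, the terms with $\dlog a\notin D$ vanish. At most $|D|$ terms remain.

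Let $j$ be a value of $r(-,\sigma)$, and let $\sigma_v$ be conjugate to $\sigma$ in $\Gamma$. Then $r_v$ takes each of the values $0$ and $j$ with probability at least $1/|D|$. So the factor at $v$ has absolute value at most $1-c\|j\theta/\pi\|^2$. By Definition \ref{def:frame}(b) there are $\gg\ell$ such places. Finally, the hypothesis gives $\max_j\|j\theta/\pi\|\gg\|\theta/\pi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(ii) and (iii)]
On good frames $r_S=r(\chi)+O(\ell^{1/4})$. Part (ii) follows from Lemmas \ref{lem:clt} and \ref{lem:frame} and the lower bound in Proposition \ref{prop:exact}.

Suppose that $V$ is irreducible, and put $Y=b+r_S$ for characters with a good frame. By Proposition \ref{prop:exact} and Lemma \ref{lem:onto}, $s(\chi)=Y$ with probability tending to $1$. Since $Y=r(\chi)+O(\ell^{1/4})$, the Gaussian limit follows from Lemma \ref{lem:clt}.

Let $\Psi(\theta)$ be the average over $\cD_n$ of $e^{i\theta Y}$, counted as zero when the frame is not good. The two assertions of Lemma \ref{lem:clt} give, for fixed $y$,
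\[e^{-iym_1\sqrt\ell}\,\Psi(y/\sqrt\ell)\to e^{-m_2y^2/2},\qquad e^{-iym_1\sqrt\ell}\,\Psi(\pi+y/\sqrt\ell)\to(-1)^{s(\one)}\delta\,e^{-m_2y^2/2}.\]
The probability that the frame is good and $Y=k$ is
\[\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}\Psi(\theta)e^{-ik\theta}\,d\theta.\]
Split the integral at $\pi/2$, and substitute $\theta=y/\sqrt\ell$ and $\theta=\pi+y/\sqrt\ell$ in the two halves. Under the hypothesis on the values of $r$, Lemma \ref{lem:fourier} justifies dominated convergence. The integral is therefore
\[\frac{1+(-1)^{k+s(\one)}\delta}{\sqrt{2\pi m_2\ell}}\exp\left(-\frac{(k-m_1\ell)^2}{2m_2\ell}\right)+o(\ell^{-1/2}),\]
uniformly in $k$. For fixed $C$, the errors sum to $o(1)$ over $|k-m_1\ell|\le C\sqrt\ell$. By the Gaussian limit, the remaining $k$ contribute arbitrarily little once $C$ is large. Since $s(\chi)=Y$ with probability tending to $1$, the proof is complete.
\end{proof}

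\end{document}
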